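\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
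\numberwithin{equation}{section}

\begin{document}

\title[Compatible pairs and Hopf-Galois structures]{Abelian maps, compatible pairs, and the Hopf-Galois structures on almost simple extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch showed that an endomorphism of a finite group $G$ with abelian image yields a Hopf-Galois structure on any Galois extension with group $G$. We extend his construction to one whose input is a Hopf-Galois structure for a quotient $G/M$ together with a homomorphism defined on that quotient. Unlike earlier extensions, ours is not confined to bi-skew braces. We prove that when $G$ is almost simple with socle $M$, the construction and its opposite give every Hopf-Galois structure exactly once. This answers two questions of Tsang. The same conclusion holds whenever $G$ has a unique minimal normal subgroup $M\cong T^n$, with $T$ nonabelian simple, and $|T|$ does not divide $|G:M|$. An example shows that the last condition cannot be dropped.
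\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension with group $G$. Its Hopf-Galois structures correspond to the regular, $G$-stable subgroups of $\Perm(G)$ \cite{GP87}. Building on work of Childs \cite{Chi13}, Koch proves in \cite[Th.~3.1]{Koc20} that if $\psi:G\to G$ is an \emph{abelian map}, that is, an endomorphism with abelian image, then the permutations
\begin{equation}\label{koch}
h\mapsto g\psi(g)^{-1}h\psi(g),\qquad g\in G,
\end{equation}
form such a subgroup. He also observes that for $G=S_5$ these subgroups and their opposites are the only ones. Caranti and Stefanello \cite{CS21} determine exactly which endomorphisms may be used in \eqref{koch}, and further variants appear in \cite{CS22,Koc22,ST23}. The $G$-stable subgroups obtained in these works all normalize the left regular representation of $G$. Equivalently, they correspond to bi-skew braces.

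We strengthen Koch's theorem in two ways. First, we add a second ingredient to \eqref{koch}, namely a Hopf-Galois structure for a quotient $G/M$, and we let $\psi$ take values in a group larger than $G$. A single compatibility condition then guarantees a regular, $G$-stable subgroup, whose type is an explicit fiber product (theorem \ref{main}). The earlier constructions are cases in which the structure chosen for $G/M$ is the classical one.

Second, and this is the principal result, we show that for a large class of groups there are no other Hopf-Galois structures (theorem \ref{complete}). Suppose $G$ has a unique minimal normal subgroup $M\cong T^n$, with $T$ nonabelian simple. If $|T|$ does not divide $|G:M|$, then the opposite pairs of Hopf-Galois structures on $L/K$ are in bijection with the compatible pairs consisting of a structure for $G/M$ and a homomorphism $G/M\to\Aut(M)$. This covers every almost simple group, and reduces the problem for such a group to the same problem for a subgroup of $\Out(T)$. The bijection also holds for the wreath products $S_a\wr S_n$ with $a\ge5$. It does not hold for every $G$ with a unique minimal normal subgroup $T^n$: we give a counterexample with $G=S_5\wr A_5$, where $A_5$ acts on $15$ points. We do not classify the exceptional structures that can then occur. We do prove, with no divisibility hypothesis, that the type is never solvable. Thus Byott's conjecture on solvable types, which is false in general \cite{DFT26}, holds for these groups.

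The classification was known for simple $G$ by Byott \cite{Byo04}, and for $S_n$ by Carnahan and Childs \cite{CC99} and Tsang \cite{Tsa19}. The closest work to ours is \cite{Tsa20}, where Tsang treats almost simple groups whose socle has prime index. She obtains necessary conditions on the type, and leaves open whether the type can be perfect and which almost simple types occur. Corollary \ref{prime} answers both questions.

After collecting background material, we give the construction in section \ref{construction} and compare it with abelian maps in section \ref{beyond}. There we also find the type of the structure given by an abelian map, as asked in \cite[\S6]{Koc20}. Section \ref{socle} contains the classification, which depends on the classification of finite simple groups, and the counterexample. Explicit counts are in section \ref{counts}.

Throughout, all groups are finite, $C_n$ is the cyclic group of order $n$, and $v_p$ is the $p$-adic valuation.

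\section{Background}

\subsection{Regular subgroups and braces}
Write $\eta[h]$ for the image of $h\in G$ under $\eta\in\Perm(G)$, and $\lambda:G\to\Perm(G)$ for the left regular representation. A subgroup $N\le\Perm(G)$ is \emph{$G$-stable} if $\lambda(G)$ normalizes it. The Hopf-Galois structure attached to a regular, $G$-stable $N$ has Hopf algebra $L[N]^G$, and its \emph{type} is the isomorphism class of $N$. The centralizer $N'$ of $N$ in $\Perm(G)$ is again regular and $G$-stable, and is called the \emph{opposite} of $N$. We have $N'\cong N$ and $N''=N$.

If $N$ is regular, let $\eta_g$ be its element with $\eta_g[1]=g$, and put $g\star h=\eta_g[h]$. Then $(G,\star)$ is a group, isomorphic to $N$ via $g\mapsto\eta_g$. Let $g^\dagger$ denote the inverse of $g$ under $\star$, and put
\[\gamma_g(h)=g^\dagger\star(gh),\qquad \gamma'_g(h)=(gh)\star g^\dagger .\]
Thus $\gamma_g=\eta_g^{-1}\lambda(g)$. The following facts are standard; see \cite{GV17,CS21,ST23}. The group $N$ is $G$-stable if and only if every $\gamma_g$ is an automorphism of $(G,\star)$, that is,
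\[g(h\star k)=(gh)\star g^\dagger\star(gk),\qquad g,h,k\in G.\]
This says that $(G,\star,\cdot)$ is a skew left brace, and we then call $\star$ a \emph{brace operation} on $G$. Brace operations on $G$ therefore correspond bijectively to Hopf-Galois structures on $L/K$. For a brace operation, $\gamma$ and $\gamma'$ are homomorphisms $G\to\Aut(G,\star)$, and
\begin{equation}\label{gammas}
gh=g\star\gamma_g(h)=\gamma'_g(h)\star g,\qquad \gamma'_g\gamma_g^{-1}(h)=g\star h\star g^\dagger .
\end{equation}
Moreover, $\lambda(g)\in N$ if and only if $\gamma_g=\id$. Replacing $N$ by $N'$ reverses $\star$ and interchanges $\gamma$ with $\gamma'$. The classical structure has $g\star h=hg$.

We will also use the fact that if a group $N$ has subgroups $A,B$ with $N=AB$ and $A\cap B=1$, then $A\times B$ has a brace operation of type $N$; see \cite{Byo15}.

\subsection{Finite groups}
Let $S$ be a nonabelian simple group. We need three consequences of the classification of finite simple groups.
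\begin{enumerate}
\item[(F1)] Every proper subgroup of $S$ has index greater than $|\Out(S)|$. See \cite[Lemma 2.7]{AG89} or \cite[Lemma 8]{HT26}.
\item[(F2)] Suppose $S$ has a subgroup of index $p^a$, with $p$ prime and $a\ge2$. Then $S\cong A_{p^a}$; or $S\cong\PSL_r(q)$ with $p^a=(q^r-1)/(q-1)$; or $S\cong\PSU_4(2)$ with $p^a=27$. This is the case $a\geq 2$ of \cite[Th.~1]{Gur83}.
\item[(F3)] If $X$ is a normal subgroup of a finite group $A$, and all elements of some coset of $X$ are conjugate in $A$, then $X$ is solvable \cite[Th.~B]{GN16}.
\end{enumerate}
We also need two elementary facts.
\begin{enumerate}
\item[(F4)] A subgroup of $S^m$ which projects onto each factor is a direct product of diagonal copies of $S$, whose supports partition the $m$ factors (Scott's lemma, \cite[Th.~4.16]{PS18}).
\item[(F5)] Suppose a perfect group acts on a group $B$, and acts trivially on each factor of a series of invariant normal subgroups running from $1$ to $B$. Then it acts trivially on $B$. Indeed, its image in $\Aut(B)$ is nilpotent by Kaloujnine's theorem.
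\end{enumerate}
Finally, $v_p(m!)<m$ for every prime $p$ and $m\ge1$. Hence, for positive integers $d$ and $e$,
\begin{equation}\label{legendre}
d^m\mid e^m\,m!\quad\Longrightarrow\quad d\mid e.
\end{equation}

\section{Compatible Pairs and Regular Subgroups}\label{construction}

Let $M\triangleleft G$ and $Q=G/M$. Let $E$ be a group which contains $G$ and in which $M$ is normal. We use a bar for images in $E/M$, so that $Q\le E/M$. Given a homomorphism $\psi:Q\to E$, define
\[\delta:Q\to E/M,\qquad \delta(q)=q\,\overline{\psi(q)}^{\,-1}.\]
If $\ast$ is a brace operation on $Q$, we call $(\psi,\ast)$ a \emph{compatible pair} when
\[\delta(q\ast r)=\delta(q)\delta(r)\quad\text{for all }q,r\in Q.\]
The construction is the following.

\begin{theorem}\label{main}
Let $(\psi,\ast)$ be a compatible pair. For $g,h\in G$ put
\begin{equation}\label{eta}
\eta_g[h]=g\,\psi(\bar g)^{-1}\,h\,\psi(\bar h)^{-1}\,\psi(\bar g\ast\bar h).
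\end{equation}
Then $N_{\psi,\ast}=\{\eta_g:g\in G\}$ is a regular, $G$-stable subgroup of $\Perm(G)$ which contains $\lambda(M)$ as a normal subgroup. It is isomorphic to the fiber product
\[P=\{(x,q)\in E\times(Q,\ast):\bar x=\delta(q)\}.\]
Conversely, every regular, $G$-stable subgroup containing $\lambda(M)$ as a normal subgroup has this form for some $E$.
\end{theorem}

\begin{proof}
Compatibility makes $P$ a subgroup of $E\times(Q,\ast)$. Define
\[\beta:G\to P,\qquad \beta(g)=(g\psi(\bar g)^{-1},\bar g).\]
If $(x,q)\in P$, then $x\psi(q)$ has image $q$ in $E/M$, and so lies in $G$. Thus $\beta$ is a bijection with inverse $(x,q)\mapsto x\psi(q)$. Formula \eqref{eta} reads $\eta_g[h]=\beta^{-1}(\beta(g)\beta(h))$. The $\eta_g$ are therefore the left translations of the group law $\star$ transported from $P$, and they form a regular subgroup isomorphic to $P$.

For $g\in G$, define an automorphism $\alpha_g$ of $E\times(Q,\ast)$ by
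\[\alpha_g(x,q)=\big(\psi(\bar g)x\psi(\bar g)^{-1},\gamma^{\ast}_{\bar g}(q)\big),\]
where $\gamma^\ast$ is the map $\gamma$ belonging to $\ast$. Since $\psi$ is a homomorphism,
\[\beta(gh)=\big(gh\psi(\bar h)^{-1}\psi(\bar g)^{-1},\ \bar g\ast\gamma^\ast_{\bar g}(\bar h)\big)=\beta(g)\,\alpha_g(\beta(h)).\]
Hence $\alpha_g$ preserves $P$, and $\gamma_g=\beta^{-1}\alpha_g\beta$ is an automorphism of $(G,\star)$. So $N_{\psi,\ast}$ is $G$-stable. For $k\in M$, \eqref{eta} gives $\eta_k=\lambda(k)$, and $\beta(M)=M\times1$ is normal in $P$.

Conversely, let $N$ be regular and $G$-stable with $\lambda(M)\triangleleft N$. Then $M$ is normal in $(G,\star)$, and $M\star g=Mg$ for all $g$. So $\star$ induces a brace operation $\ast$ on $Q$. Take $E=N\lambda(G)$ and identify $G$ with $\lambda(G)$; then $M$ is normal in $E$. As $\gamma$ is trivial on $M$, the rule $\psi(\bar g)=\gamma_g=\eta_g^{-1}\lambda(g)$ defines a homomorphism $Q\to E$. We have $\lambda(g)\psi(\bar g)^{-1}=\eta_g$, so $\delta(\bar g)=\overline{\eta_g}$ and the pair is compatible. The right side of \eqref{eta} is $\eta_g\eta_h\gamma_{g\star h}=\lambda(g\star h)$, so $N=N_{\psi,\ast}$.
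\end{proof}

As it stands the converse is formal, because $E$ depends on $N$. It becomes a parametrization when one $E$ can be fixed in advance. Suppose the centralizer $C_G(M)$ is trivial. Then conjugation embeds $G$ in $\Aut(M)$ and carries $M$ onto $\Inn(M)$, so we may take $E=\Aut(M)$ and $E/M=\Out(M)$.

\begin{proposition}\label{bijection}
Suppose $C_G(M)=1$, and let $E=\Aut(M)$. Then $(\psi,\ast)\mapsto N_{\psi,\ast}$ is a bijection from the compatible pairs to the regular, $G$-stable subgroups containing $\lambda(M)$ as a normal subgroup.
\end{proposition}

\begin{proof}
The subgroup $N_{\psi,\ast}$ determines $\ast$, since $\overline{g\star h}=\bar g\ast\bar h$. It also determines $\psi$, since $\gamma_g=\beta^{-1}\alpha_g\beta$ gives $\gamma_g(k)=\psi(\bar g)k\psi(\bar g)^{-1}$ for $k\in M$. So the map is injective.

Given $N$, write $N=N_{\psi_0,\ast}$ with $\psi_0:Q\to E_0$, using theorem \ref{main}. Conjugation on $M$ is a homomorphism $c:E_0\to\Aut(M)$ which is the identity on $G$. Applying $c$ to the compatibility condition and to \eqref{eta} shows that $(c\psi_0,\ast)$ is compatible and gives $N$.
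\end{proof}

\section{Abelian Maps and Beyond}\label{beyond}

Let $\psi:G\to G$ be an abelian map. Take $E=G$ and $M=\ker\psi$, view $\psi$ as a map on the abelian group $Q$, and let $\ast$ be the multiplication of $Q$. Then $\delta$ is an endomorphism of $Q$, so the pair is compatible, and \eqref{eta} reduces to \eqref{koch}. Thus theorem \ref{main} contains \cite[Th.~3.1]{Koc20}. We write $N_\psi$ for this subgroup.

More generally, suppose that a regular, $G$-stable $N$ normalizes $\lambda(G)$, as happens in \cite{CS21,CS22,Koc22,ST23}. Define $M$ by $\lambda(M)=N\cap\lambda(G)$. This group is normal in both $N$ and $\lambda(G)$, and it contains $[N,\lambda(G)]$. So the action of $N$ on $Q$ commutes with left translations, which gives $q\ast r=rq$. All these subgroups therefore come from the classical structure for $Q$.

At the other extreme, if $\psi:Q\to G$ splits the quotient map, then $\delta$ is trivial and every $\ast$ is compatible with $\psi$. We obtain structures of type $M\times(Q,\ast)$, as with the induced structures of Crespo, Rio and Vela \cite{CRV16}; see also \cite{Tru25}. The next example is of neither kind.

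\begin{example}
Let $p$ be an odd prime and let $\ell\equiv1\pmod{p^3}$ be prime. Let $G=\gen s\rtimes\gen t\cong C_\ell\rtimes C_{p^3}$, with faithful action. Define an abelian map by $\psi(s)=1$ and $\psi(t)=t^{1+p^2}$. Then $Q\cong C_{p^3}$ and $\delta(q)=q^{-p^2}$.

Identify $Q$ with the ring $A=p\Z/p^4\Z$ under the group law $(a,b)\mapsto a+b+ab$. Addition is a brace operation on $Q$. The map $\delta$ factors through $A/A^2$, on which the two operations agree, so $(\psi,+)$ is compatible. The type is $C_\ell\rtimes C_{p^3}$, with a generator acting by an automorphism of order $p$. If $N_{\psi,+}$ normalized $\lambda(G)$, then every $\gamma_g$ would lie in $\Aut(G)$, and every induced map $b\mapsto b+ab$ would lie in $\Aut(Q)$. That would force $A^3=0$, which is false.
\end{example}

We now find the type of $N_\psi$ itself. Choose $e\ge1$ so large that $J=\ker\psi^e$ and $I=\psi^e(G)$ have stabilized. Then $G=J\rtimes I$ by Fitting's lemma. Caranti and Stefanello \cite[\S3]{CS21} observe that $N_\psi$ splits in the same way. It remains to identify the two factors and the action.

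\begin{proposition}
For an abelian map $\psi$, the group $N_\psi$ is isomorphic to the semidirect product of $J$ by $I$ in which $x\in I$ acts as conjugation by $x\psi(x)^{-1}$.
\end{proposition}

\begin{proof}
Put $\phi(g)=g\psi(g)^{-1}$. Both $\phi$ and $\psi$ are homomorphisms $(G,\star)\to G$, as one sees from the two coordinates of $\beta$. Hence $J$ is normal in $(G,\star)$. Since $I$ is abelian and $\psi(I)=I$, the two operations agree on $I$, and $I$ is a complement to $J$ in $(G,\star)$. The only fixed point of $\psi$ in $J$ is $1$, so $\phi$ restricts to an isomorphism $(J,\star)\to J$. It carries $\star$-conjugation by $x$ to conjugation by $\phi(x)$.
\end{proof}

\section{Compatible Pairs and the Socle}\label{socle}

In this section $G$ has a unique minimal normal subgroup $M\cong T^n$, where $T$ is nonabelian simple. Then $C_G(M)=1$, and compatible pairs are taken with $E=\Aut(M)=\Aut(T)\wr S_n$. The almost simple groups are the case $n=1$.

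\begin{theorem}\label{complete}
Let $N\le\Perm(G)$ be regular and $G$-stable. Then $N$ has at least $n$ composition factors isomorphic to $T$. Suppose in addition that one of the following holds:
\begin{enumerate}
\item $|T|$ does not divide $|G:M|$, as is the case whenever $G$ is almost simple;
\item $T$ is an alternating group, and $G$ permutes the simple factors of $M$ as $A_n$ or $S_n$;
\item $N\cong G$;
\item $N$ has no subquotient isomorphic to $T^{n+1}$.
\end{enumerate}
Then exactly one of $N$ and $N'$ has the form $N_{\psi,\ast}$, and the compatible pair $(\psi,\ast)$ is unique.
\end{theorem}

In particular, under (1) or (2) the number of Hopf-Galois structures on $L/K$ is twice the number of compatible pairs, and their types are the fiber products of theorem \ref{main}.

By proposition \ref{bijection}, the task is to show that $\lambda(M)$ is a normal subgroup of $N$ or of $N'$. Passing to a characteristically simple factor of $N$ and applying (F2) is the method of \cite{Byo04}, refined in \cite{Tsa20}. We apply it to a whole series of $N$ at once, and show that $|G|$ is too small for $M$ to act on more than one factor.

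Two observations will be used repeatedly. A homomorphism defined on $G$ is either trivial on $M$ or injective. Also, $|G:M|$ divides $|\Out(T)|^n\,n!$, so \eqref{legendre} and (F1) give
\begin{equation}\label{budget}
|T|^n\nmid|G:M|,\qquad v_p(|G:M|)<n\big(v_p(|\Out(T)|)+1\big)\quad\text{for every prime }p.
\end{equation}

We start with nonabelian factors. A similar count is used by Damele in \cite[\S3]{Dam26}.

\begin{lemma}\label{nonabelian}
Let $X=S^m$ with $S$ nonabelian simple, and suppose $|X|$ divides $|G|$. Let $\theta:G\to\Aut(X)$ be a homomorphism which is nontrivial on $M$. Then $S\cong T$ and $n\le m<2n$. Furthermore, $G$ has an orbit $\Omega$ of length $n$ on the simple factors of $X$, and if $X_\Omega$ is the product of the factors in $\Omega$, then $\theta$ induces an isomorphism $M\to\Inn(X_\Omega)$.
\end{lemma}

\begin{proof}
Choose an orbit $\Omega$ such that $M$ acts nontrivially on $Y=X_\Omega$, and let $k=|\Omega|$. Regard $G$ and $Y$ as subgroups of $\Aut(Y)$, and put $D=G\cap Y$. Since $|Y|$ divides $|G|$, the index $|Y:D|$ divides $|G:D|$, which divides $|\Out(Y)|=|\Out(S)|^k\,k!$. The projections of $D$ to the $k$ factors are permuted transitively by $G$, so they have a common index $d$, and $d^k$ divides $|Y:D|$. By \eqref{legendre}, $d$ divides $|\Out(S)|$. By (F1), $d=1$.

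By (F4), $D$ is a direct product of diagonal copies of $S$. It is a nontrivial normal subgroup of $G$, so it contains $M$, necessarily as a direct factor. As $C_G(M)=1$, we get $D=M$. Thus $S\cong T$, and $m<2n$ by \eqref{budget}. The supports of the $n$ diagonals are permuted transitively by $G$, so $n$ divides $k$. Hence $k=n$ and $D=Y$.
\end{proof}

For abelian factors, let $d_p$ be the least dimension of an $\F_pT$-module on which $T$ acts nontrivially.

\begin{lemma}\label{dimension}
A faithful $\F_pM$-module has dimension at least $nd_p$.
\end{lemma}

\begin{proof}
Since $T$ is not a $p$-group, each simple factor of $M$ acts nontrivially on some composition factor of the module. It therefore suffices to show that a faithful irreducible $\F_pT^k$-module $W$ has dimension at least $kd_p$. This is clear for $k=1$. For $k\ge2$, write $T^k=A\times T$. As an $A$-module, $W\cong U^e$ with $U$ faithful and irreducible. The last factor $T$ embeds in $\GL_e(F)$, where $F=\End_A(U)$ is a finite field, so $e\ge2$. By induction, $\dim W\ge2(k-1)d_p\ge kd_p$.
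\end{proof}

\begin{lemma}\label{small}
Suppose $T$ has a subgroup of index $p^a$, with $a\ge0$, and $d_p\le a+v_p(|\Out(T)|)$. Then $a>0$, $p=2$, and $T\cong\PSL_2(7)$ or $A_8$.
\end{lemma}

\begin{proof}
The group $T$ acts nontrivially on a set of $p^{d_p}$ vectors, so (F1) gives $v_p(|\Out(T)|)<d_p$. Hence $a>0$. Now (F1) gives $v_p(|\Out(T)|)<a$, so
\[2\le d_p\le 2a-1.\]
In particular $a\ge2$, and we go through the list in (F2).

If $T=\PSU_4(2)$ and $p^a=27$, then $|\Out(T)|=2$ and $d_3\le3$. This is impossible, because $5$ divides $|T|$ but not $|\GL_3(3)|$.

Let $T=A_u$ with $u=p^a\ge8$, so that $|\Out(T)|=2$. Suppose $p$ is odd. An elementary abelian $2$-subgroup of rank $2\lfloor u/4\rfloor$ is diagonalizable over $\F_p$. So $d_p\ge2\lfloor u/4\rfloor>a$, a contradiction. Suppose $p=2$. There is an elementary abelian $3$-subgroup of rank $\lfloor u/3\rfloor$, and its nontrivial irreducible modules over $\F_2$ have dimension $2$ and kernel of index $3$. So $2\lfloor 2^a/3\rfloor\le d_2\le a+1$, which forces $u=8$.

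Let $T=\PSL_r(q)$ with $p^a=(q^r-1)/(q-1)$, so that $p\nmid q$. The transvections with a given axis, together with the identity, form an abelian subgroup $U$ of order $u=q^{r-1}$. A faithful $T$-module over $\overline{\F}_p$ contains a nontrivial character of $U$, and hence the whole orbit of that character under the normalizer of $U$.

If $r\ge3$, then $\SL_{r-1}(q)$ is transitive on the nontrivial characters, so $u-1\le d_p\le2a-1$. Then $2^a\le p^a<2u\le4a$. This gives $a\le3$ and $u\le6$, so $(r,q)=(3,2)$ and $p^a=7$, contrary to $a\ge2$.

If $r=2$, the orbits of the diagonal subgroup have length at least $(q-1)/2$. So $(q-1)/2\le 2a-1$, that is, $p^a=q+1\le4a$. As $q\ge4$ and $a\ge2$, we get $p^a=8$ or $16$. Since $q$ is a prime power, $q=7$.
\end{proof}

\begin{proof}[Proof of theorem \ref{complete}]
Let $\star$ be the brace operation belonging to $N$. Choose a chain
\[1=B_0<B_1<\dots<B_r=G\]
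of $\gamma(G)$-invariant normal subgroups of $(G,\star)$ which cannot be refined. By \eqref{gammas}, each $B_j$ is also $\gamma'(G)$-invariant, and is a subgroup of $G$ under its original operation. Each factor $X_j=B_j/B_{j-1}$, formed using $\star$, is characteristically simple, and $\prod_j|X_j|=|G|$.

Call $X_j$ \emph{active} if $M$ acts nontrivially on it through at least one of $\gamma$ and $\gamma'$. Lemmas \ref{nonabelian} and \ref{dimension} show:
\begin{equation}\label{cost}
\text{an active factor is isomorphic to $T^m$ with $m\ge n$, or to $C_p^{\,d}$ with $d\ge nd_p$.}
\end{equation}
Let $i$ be least with $M\subseteq B_i$, and put $X=X_i$ and $B=B_{i-1}$.

\medskip\noindent\emph{Step 1: $X$ is active.}
Otherwise, \eqref{gammas} shows that $k\mapsto k\star B$ is a homomorphism from $M$ into the center of $X$. It is nontrivial by the choice of $i$. This is impossible, as $M$ is perfect.

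\medskip\noindent\emph{Step 2: $X$ is nonabelian.}
Suppose $X\cong C_p^{\,d}$, and put $H=M\cap B$. Working in the original group $G$, we have
\[p^d=|B_i:MB|\,|M:H|,\]
and $|B_i:MB|$ divides $|G:M|$. Write $M=T_1\times\dots\times T_n$, and let $H_j$ be the projection of $H\cap(T_1\times\dots\times T_j)$ to $T_j$. Then $|M:H|=\prod_j|T_j:H_j|$, so each $|T_j:H_j|$ is a power of $p$. Let $p^a$ be the largest of them. By \eqref{cost} and \eqref{budget},
\[nd_p\le d<n\big(a+v_p(|\Out(T)|)+1\big).\]
Lemma \ref{small} now gives $p=2$ and $T\cong\PSL_2(7)$ or $A_8$. In both cases $|\Out(T)|=2$. We record the following bounds, of which the last comes from \eqref{budget}:
\[\begin{array}{c|c|c|c}
T&|T|&d_2&v_2(|G|)\\\hline
\PSL_2(7)&2^3\cdot3\cdot7&\ge3&<5n\\
A_8&2^6\cdot3^2\cdot5\cdot7&\ge4&<8n
\end{array}\]

Suppose that some other factor $Y$ is active. Since $|X||Y|$ divides $|G|$, we have $v_2(|Y|)<2n$ in the first case and $v_2(|Y|)<4n$ in the second. By \eqref{cost}, $Y$ must be an $\ell$-group for an odd prime $\ell$. Then
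\[nd_\ell\le v_\ell(|G|)<n\big(v_\ell(|T|)+1\big)\le3n.\]
So $T$ embeds in $\SL_2(\ell)$. This is impossible, since $\SL_2(\ell)$ has only one involution.

Thus $X$ is the only active factor. By (F5), $M$ acts trivially on $B$ through both $\gamma$ and $\gamma'$. For $h,k\in H$ we get
\[hk=h\star\gamma_h(k)=h\star k=\gamma'_k(h)\star k=kh.\]
Hence $H_1$ is an abelian subgroup of $T_1$ whose index is a power of $2$, and so it contains an element of order $21$. Neither $\PSL_2(7)$ nor $A_8$ has such an element. This proves step 2.

\medskip
By lemma \ref{nonabelian}, $X\cong T^m$ with $n\le m<2n$. This proves the first assertion of the theorem.

\medskip\noindent\emph{Step 3: each of (1)--(4) implies $m=n$.}
This is immediate for (4), and for (1) it holds because $|T|^m$ divides $|G|$. Note that (1) holds for $n=1$ by \eqref{budget}. Under (3), the unique minimal normal subgroup of $(G,\star)$ is characteristic, so we may take it as $B_1$. Then $X_1\cong T^n$, and the other factors have order dividing $|G:M|$. So $X=X_1$ by \eqref{budget}.

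Assume (2), so that $|G:M|$ divides $4^n\,n!$. If $n\le4$, then $5\nmid|G:M|$ and (1) holds. Let $n\ge5$, and suppose $m>n$. Choose $\theta\in\{\gamma,\gamma'\}$ through which $M$ acts nontrivially on $X$, and take $\Omega$ from lemma \ref{nonabelian}. Let $\Lambda$ be the set of simple factors of $X$. Let $G^\Lambda$ and $N^\Lambda$ be the permutation groups induced on $\Lambda$ by $\theta(G)$ and by the inner automorphisms of $(G,\star)$. Then $N^\Lambda$ is normal in $\Pi=N^\Lambda G^\Lambda$, and $\Pi$ is transitive because our chain cannot be refined. As $G^\Lambda$ is intransitive, $N^\Lambda\ne1$.

The group $G^\Lambda$ induces $A_n$ or $S_n$ on $\Omega$. The pointwise stabilizer of $\Lambda\setminus\Omega$ in $G^\Lambda$ is normal and has index at most $(m-n)!<n!/2$, so it contains $\Alt(\Omega)$. The $\Pi$-translates of $\Omega$ cover $\Lambda$, and each meets $\Omega$ because $m<2n$. Hence $\Pi$ contains $\Alt(\Lambda)$, and so does its nontrivial normal subgroup $N^\Lambda$. Since conjugation by $B_i$ is trivial on $\Lambda$, it follows that $|T|^m\,m!/2$ divides $|G|$. But $|G|$ divides $|T|^n4^n\,n!$, and comparing powers of $3$ gives a contradiction.

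\medskip\noindent\emph{Step 4: $X$ is the only active factor.}
We now have $|X|=|M|$, so every other factor has order dividing $|G:M|$. If such a factor were active, then by \eqref{cost} and \eqref{budget} it would be a $p$-group for a prime with $d_p\le v_p(|\Out(T)|)$. This contradicts lemma \ref{small} with $a=0$.

\medskip\noindent\emph{Step 5: $M$ acts trivially on $X$ through one of $\gamma$ and $\gamma'$.}
Let $\theta,\theta':G\to\Aut(X)$ be induced by $\gamma$ and $\gamma'$, and suppose both are nontrivial on $M$. By lemma \ref{nonabelian}, both map $M$ isomorphically onto $\Inn(X)$. So there is an $\alpha\in\Aut(X)$ with
\[\theta(g)=\alpha\theta'(g)\alpha^{-1}\]
for all $g\in M$. The same equation then holds for all $g\in G$, since its two sides act alike by conjugation on $\Inn(X)$, whose centralizer in $\Aut(X)$ is trivial. For $b\in B_i$, \eqref{gammas} shows that the inner automorphism of $X$ induced by $b$ is
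\[\theta'(b)\theta(b)^{-1}=\theta'(b)\,\alpha\,\theta'(b)^{-1}\alpha^{-1}.\]
Every inner automorphism of $X$ arises in this way. Hence every element of the coset $\Inn(X)\alpha$ is conjugate to $\alpha$ in $\Aut(X)$, contrary to (F3).

\medskip\noindent\emph{Step 6: conclusion.}
Replacing $N$ by $N'$ if necessary, assume that $\gamma(M)$ acts trivially on $X$. By step 4 and (F5), $\gamma(M)$ is trivial, so $\lambda(M)\le N$. Thus $M$ is a subgroup of $(G,\star)$, with its original multiplication, and for $k\in M$ the map $\gamma'_k$ is $\star$-conjugation by $k$.

By step 4 and (F5) again, $M$ centralizes $B$ in $(G,\star)$. By step 1 and lemma \ref{nonabelian}, $M$ maps isomorphically onto $X$. Therefore $B_i=B\times M$ in $(G,\star)$. The centralizer of $B$ in $B_i$ is $Z(B)\times M$. This is normal in $(G,\star)$, and hence so is its commutator subgroup $M$. So $\lambda(M)\triangleleft N$, and proposition \ref{bijection} gives a unique compatible pair with $N=N_{\psi,\ast}$. Finally, the nonabelian group $\lambda(M)$ cannot lie in both of the commuting groups $N$ and $N'$.
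\end{proof}

It is natural to hope that conditions (1)--(4) are unnecessary. The following example shows otherwise.

\begin{example}\label{counter}
Let $V=\F_4^2$ and $R=\SL_2(4)$, so that $R$ is transitive on the $15$ nonzero vectors. Fix an isomorphism $\iota:R\to A_5$ and a transposition $\tau\in S_5$. Let $D$ be the group of tuples $x=(x_v)\in S_5^V$ in which an even number of the entries are odd permutations. The affine group $V\rtimes R$ permutes the coordinates, and we put $\Gamma=D\rtimes(V\rtimes R)$.

For $x\in D$, let $\sigma(x)\in V$ be the sum of those $v$ for which $x_v$ is odd. Then $\sigma:D\to V$ is a surjective, $R$-equivariant homomorphism. It is invariant under translations, because the sum has an even number of terms. Hence $\sigma$ and the identity map of $V\rtimes R$ combine to give a homomorphism $\pi:\Gamma\to V\rtimes R$. Let $c(r)\in D$ be the constant tuple with entry $\iota(r)$, and define three subgroups of $\Gamma$:
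\[N=\ker\pi,\qquad H=\{c(r)vr:v\in V,\ r\in R\},\qquad G=\{xr:x\in D,\ x_0\in\gen\tau,\ r\in R\}.\]
Forgetting the entry $x_0$ is an isomorphism from $G$ onto the wreath product $S_5\wr R$ on $V\setminus\{0\}$. So $G$ has the unique minimal normal subgroup $M=A_5^{V\setminus\{0\}}\cong A_5^{15}$.

The map $\pi$ restricts to an isomorphism $H\to V\rtimes R$, so $N$ acts regularly on $\Gamma/H$. If $c(r)vr\in G$, then $v=0$ and $\iota(r)\in\gen\tau$, so $r=1$. Thus $G\cap H=1$. As $|G|=120^{15}\cdot60=|\Gamma:H|$, the group $G$ also acts regularly on $\Gamma/H$. Identifying $\Gamma/H$ with $G$, we may view $N$ as a regular, $G$-stable subgroup of $\Perm(G)$.

Now $N$ contains $A_5^V\cong A_5^{16}$, and hence contains $\lambda(M)$. Since $\sigma$ is surjective, $N$ permutes the $16$ factors transitively, so $\lambda(M)$ is not normal in $N$. Nor is $\lambda(M)$ contained in $N'$, since it is a nonabelian subgroup of $N$. Thus neither $N$ nor $N'$ comes from a compatible pair for $M$.
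\end{example}

\begin{remark}
The uniqueness of the minimal normal subgroup also matters. The regular action of $A_5$ gives an exact factorization $A_{60}=A_5A_{59}$. So $G=A_5\times A_{59}$ admits a structure of type $A_{60}$, and this simple group has no normal subgroup $\lambda(M)$ with $1\ne M\triangleleft G$.
\end{remark}

\section{Almost Simple Extensions}\label{counts}

Now let $T\le G\le\Aut(T)$. We first take up the case studied in \cite{Tsa20}.

\begin{corollary}\label{prime}
Suppose $|G:T|=p$ is prime, and fix $g\in G\setminus T$. The opposite pairs $\{N,N'\}$ of Hopf-Galois structures on $L/K$ correspond bijectively to the elements $x\in\Aut(T)$ with
\[x^p=1\quad\text{and}\quad[g,x]\in T.\]
The type is $T\times C_p$ if $x\in gT$, and is the almost simple group $\gen{T,gx^{-1}}$ otherwise. In particular, the type is never perfect. The pair comes from an abelian map on $G$ if and only if $x\in G$.
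\end{corollary}

\begin{proof}
The only brace operation on $Q\cong C_p$ is its own multiplication. A homomorphism $\psi:Q\to\Aut(T)$ is given by an element $x=\psi(\bar g)$ with $x^p=1$, and then $\delta(\bar g^j)=\bar g^j\bar x^{-j}$ for all $j$. If $\delta$ is a homomorphism, then $\delta(\bar g^2)=\delta(\bar g)^2$ shows that $\bar g$ and $\bar x$ commute. The converse is clear. Theorem \ref{complete} now gives the bijection.

If $\bar x=\bar g$, then $\delta$ is trivial and $P=T\times C_p$. Otherwise $\delta$ is injective, and $P$ projects isomorphically onto $\gen{T,gx^{-1}}$. In either case $P$ maps onto $C_p$. Finally, the abelian maps on $G$ are exactly the maps induced by homomorphisms $Q\to G$, so the last assertion follows from the uniqueness of $\psi$.
\end{proof}

When the index is not prime, perfect types do occur.

\begin{example}
Let $T=\mathrm{P}\Omega_8^+(3^5)$. Then $\Out(T)\cong S_4\times C_5$, and $\Aut(T)$ splits over $T$ \cite{LMM03}. Take $G=T\rtimes Q$ with $Q=A_4\times C_5$, and let $\psi$ be the inclusion of $Q$. The exact factorization $A_5=A_4C_5$ gives a brace operation $\ast$ on $Q$ of type $A_5$. Then $N_{\psi,\ast}\cong T\times A_5$.
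\end{example}

We finish with the groups whose socle is $A_6$. The nontrivial cosets of $A_6$ in $\Aut(A_6)$ generate $S_6$, $\PGL_2(9)$ and $M_{10}$. There are three classes of involutions in $\Aut(A_6)$, of sizes $45$, $30$ and $36$. They lie in $A_6$, in $S_6\setminus A_6$ and in $\PGL_2(9)\setminus A_6$, respectively. Corollary \ref{prime} gives the following counts by type, where the column headed ``abelian maps'' includes opposites.
\[\begin{array}{c|c|c|c|c|c|c}
G&A_6\times C_2&S_6&\PGL_2(9)&M_{10}&\text{abelian maps}&\text{total}\\\hline
S_6&60&92&0&72&152&224\\
\PGL_2(9)&72&0&92&60&164&224\\
M_{10}&0&72&60&92&92&224
\end{array}\]
The first row agrees with \cite{CC99,Tsa19}.

For $G=\Aut(A_6)$ we have $Q=\Out(A_6)\cong C_2\times C_2$, and $\delta$ is an endomorphism of $Q$ for every $\psi$. The centralizers of the three kinds of involution are $C_8\rtimes\Aut(C_8)$, $C_2\times S_4$ and $C_2\times(C_5\rtimes\Aut(C_5))$. They contain $16$, $20$ and $12$ elements of square $1$, respectively. The group $Q$ has four brace operations. One is its own multiplication, which is compatible with all
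\[112+45\cdot16+30\cdot20+36\cdot12=1864\]
homomorphisms $\psi:Q\to G$. These pairs give the abelian maps. The other three operations are cyclic, one for each choice of the element $z\ne1$ which has order $2$ under $\ast$. Such an operation is compatible with $\psi$ exactly when $\delta(z)=1$, that is, when $\psi(z)$ lies in the coset $z$. This gives $30\cdot20+36\cdot12=1032$ further pairs. Hence an extension with group $\Aut(A_6)$ has exactly $2(1864+1032)=5792$ Hopf-Galois structures, of which $3728$ come from abelian maps and their opposites.

\end{document}
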